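\documentclass[a4paper]{amsart}
\usepackage[hmargin=26mm,vmargin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand\blam{{\boldsymbol\lambda}}
\newcommand\bmu{{\boldsymbol\mu}}
\newcommand\HH{\mathscr{H}}
\newcommand{\sft}[1]{\langle #1\rangle}
\def\Z{\mathbb{Z}}
\def\P{\mathscr{P}}
\def\s{\mathfrak{s}}
\def\t{\mathfrak{t}}
\def\u{\mathfrak{u}}
\def\v{\mathfrak{v}}
\def\tlam{\t^{\blam}}
\def\eps{\varepsilon}
\def\m{\mathrm{mid}}
\def\bc{\bar{c}}
\DeclareMathOperator\res{res}
\DeclareMathOperator\Std{Std}
\DeclareMathOperator\Inv{Inv}
\DeclareMathOperator\Mat{Mat}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

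\title[The seminormal basis theorem in type $G(r,p,n)$]
{A short proof of the seminormal basis theorem for the cyclotomic Hecke
algebra of type $G(r,p,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hu and Wang constructed a seminormal basis of the semisimple cyclotomic Hecke
algebra $\HH_{r,p,n}$ of type $G(r,p,n)$ from Mathas's seminormal basis of the
algebra $\HH_{r,n}$ of type $G(r,1,n)$. We give a short proof of their theorem,
for the same elements and under the same hypotheses. We split each
$\gamma$-coefficient of $\HH_{r,n}$ into two products over the inversions of a
tableau, and compute how these products change under the cyclic shift. This
identifies the elements of Hu and Wang, up to explicit scalars, with Fourier
transforms of orbit sums of matrix units. We also recover their theorems on the
$\gamma$-coefficients, on the center of $\HH_{r,p,n}$ and on the twisted centers
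of $\HH_{r,n}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Apart from $34$ exceptions, the irreducible complex reflection groups belong to
the family $G(r,p,n)$, where $r=pd$ \cite{ShTo}. The Hecke algebras of this
family were introduced by Ariki and Koike \cite{AK}, Brou\'e and Malle \cite{BM}
and Ariki \cite{A95}. We begin with their definition.

Fix positive integers $p,d,n$ with $n\geq2$, and put $r=pd$. Let $K$ be a field
with a primitive $p$-th root of unity $\eps$, so that $p\neq0$ in $K$. Let
$q,Q_1,\dots,Q_d\in K^\times$ with $q\neq1$. The cyclotomic Hecke algebra
$\HH_{r,n}$ of type $G(r,1,n)$ is generated over $K$ by $T_0,\dots,T_{n-1}$,
subject to
\begin{gather*}
(T_0^p-Q_1^p)\cdots(T_0^p-Q_d^p)=0,\qquad (T_i-q)(T_i+1)=0\quad(i\geq1),\\
T_0T_1T_0T_1=T_1T_0T_1T_0,\qquad T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1}\quad(i\geq1),
\qquad T_iT_j=T_jT_i\quad(|i-j|>1).
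\end{gather*}
It has an automorphism $\sigma$ with $\sigma(T_0)=\eps T_0$ and
$\sigma(T_i)=T_i$ for $i\geq1$.

\begin{dfn}[\cite{A95}]
The elements $T_0^p$, $T_0^{-1}T_1T_0$, $T_1,\dots,T_{n-1}$ generate a
subalgebra $\HH_{r,p,n}$ of $\HH_{r,n}$, called the cyclotomic Hecke algebra of
type $G(r,p,n)$.
\end{dfn}

In the semisimple case, seminormal forms for the simple modules were found by
Hoefsmit \cite{Hoe} in types $A$, $B$ and $D$, by Ariki and Koike \cite{AK} for
$\HH_{r,n}$, and by Ariki \cite{A95} for $\HH_{r,p,n}$; see also \cite{HR,RR}.
Mathas \cite{Ma04} gave a seminormal basis $\{f_{\s\t}\}$ of the algebra
$\HH_{r,n}$ itself, with structure constants $\gamma_\t$. Such bases are also a
tool for studying the non-semisimple algebras and their gradings \cite{HM}.

Hu and Wang \cite{HW} used the $f_{\s\t}$ to construct a seminormal basis of
$\HH_{r,p,n}$. The difficulty is that $\sigma$ permutes the $f_{\s\t}$ only up
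to scalars. Their proof, which is the only earlier one that we know, controls
these scalars by choosing square roots of quotients of $\gamma$-coefficients and
proving a long chain of compatibility identities among them. It then multiplies
out the proposed basis elements, and counts them using the classification of the
simple $\HH_{r,p,n}$-modules. The purpose of this paper is to replace that chain
by one identity, Lemma~\ref{shift}. The only input is Mathas's description of
the $f_{\s\t}$, stated in Proposition~\ref{mathas}. We use no result of
\cite{HW} and nothing about $\HH_{r,p,n}$-modules.

The five theorems below are due to Hu and Wang, and we prove all of them. The
notation for multipartitions, tableaux and their shifts $\t\sft{k}$ is explained
in Section~2. The constants $r_{\t,k}$, $h_\blam$ and $h_\t^{\sft{l}}$ are those
of \cite{HW}, and are recalled in Definitions~\ref{defr} and~\ref{defh}. The
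first two theorems concern the $\gamma$-coefficients.

\begin{thm}[{\cite[Theorem 1.2]{HW}}]\label{thmsym}
Assume that $\HH_{r,n}$ is semisimple. For $\blam\in\P_{r,n}$,
$\t\in\Std(\blam)$ and $k,l\in\Z$,
\[
r_{\t,lo_\blam}\,r_{\t\sft{lo_\blam},ko_\blam}
=r_{\t,ko_\blam}\,r_{\t\sft{ko_\blam},lo_\blam}.
\]
\end{thm}

\begin{thm}[{\cite[Theorems 1.3 and 1.4]{HW}}]\label{thmsq}
Assume that $\HH_{r,n}$ is semisimple. For $\blam\in\P_{r,n}$,
$\t\in\Std(\blam)$ and $l\in\Z/p_\blam\Z$, the constants $h_\blam$ and
$h_\t^{\sft{l}}$ lie in $K^\times$ and satisfy
\[
h_\blam^2=\gamma_{\tlam\sft{o_\blam}}/\gamma_{\tlam},\qquad
\bigl(h_\t^{\sft{l}}\bigr)^2=\gamma_{\t\sft{lo_\blam}}/\gamma_\t .
\]
\end{thm}

The next statement is the main theorem. In it, $\P_{r,n}^\sigma$ is a set of
representatives for the shift orbits on $\P_{r,n}$, as in \cite[Section~4]{HW},
and $\Std_0(\blam)$ consists of the standard $\blam$-tableaux whose entry $1$
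lies in one of the first $do_\blam$ components.

\begin{thm}[{\cite[Theorem 1.5]{HW}}]\label{thmmain}
Assume that $\HH_{r,n}$ is semisimple. For $\blam\in\P_{r,n}$,
$\s,\t\in\Std(\blam)$ and $0\leq k<p_\blam$, put
\[
f_{\s\t}^{[k]}:=\sum_{i\in\Z/p_\blam\Z}\ \sum_{j\in\Z/p\Z}
\eps^{o_\blam ki}A_{i,j}^{\s\t}f_{\s\sft{io_\blam+j}\,\t\sft{j}},
\quad\text{where}\quad
A_{i,j}^{\s\t}:=\frac{\gamma_{\tlam}}{\gamma_{\tlam\sft{j}}}\cdot
\frac{r_{\s\sft{io_\blam},j}\,r_{\t,j}}{h_\s^{\sft{i}}}.
\]
These elements lie in $\HH_{r,p,n}$, and
\[
\bigl\{f_{\s\t}^{[k]}\bigm|\blam\in\P_{r,n}^\sigma,\ \s,\t\in\Std_0(\blam),\
0\leq k<p_\blam\bigr\}
\]
is a $K$-basis of $\HH_{r,p,n}$. Any two members of this basis multiply by the
rule
\[
f_{\s\t}^{[k]}f_{\u\v}^{[l]}
=\delta_{\t,\u}\,\delta_{k,l}\,p_\blam\gamma_\t f_{\s\v}^{[k]}.
\]
\end{thm}

The last two theorems describe centers.

\begin{thm}[{\cite[Theorem 1.6]{HW}}]\label{thmcen}
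Assume that $\HH_{r,n}$ is semisimple. The central primitive idempotents of
$\HH_{r,p,n}$ are the elements
\[
F_\blam^{[k]}:=\sum_{\t\in\Std_0(\blam)}\frac{f_{\t\t}^{[k]}}{p_\blam\gamma_\t}
\qquad(\blam\in\P_{r,n}^\sigma,\ 0\leq k<p_\blam),
\]
and they form a $K$-basis of $Z(\HH_{r,p,n})$.
\end{thm}

The $\sigma$-twisted $k$-center $Z(\HH_{r,n})^{(k)}$ is the space of all
$z\in\HH_{r,n}$ that commute with $T_1,\dots,T_{n-1}$ and satisfy
$zT_0=\eps^kT_0z$.

\begin{thm}[{\cite[Theorem 1.7]{HW}}]\label{thmtw}
Assume that $\HH_{r,n}$ is semisimple, and let $0\leq k<p$. The elements
\[
F_{\blam,k}:=\sum_{\t\in\Std(\blam)}\gamma_{\m_k(\t)}^{-1}f_{\t\sft{k}\,\t}
\qquad(\blam\in\P_{r,n},\ \blam\sft{k}=\blam)
\]
form a $K$-basis of $Z(\HH_{r,n})^{(k)}$. For $k=0$ they are the central
primitive idempotents of $\HH_{r,n}$.
\end{thm}

Several ingredients of our proof are known. The use of a seminormal form whose
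coefficients are unchanged by the shift goes back to Hoefsmit \cite{Hoe} and
Ariki \cite{A95}, and is developed in \cite{HR,RR}. Proposition~\ref{units} is
this idea expressed in matrix units. Hu, Mathas and Rostam
\cite[Section~2]{HMR} pass from a basis permuted by an automorphism to a basis
of the fixed points by orbit sums weighted with roots of unity, and we do the
same. The possible normalizations of a seminormal basis are described in
\cite[Section~3]{HM}, and Boys and Mathas \cite{BoM} choose one to suit an
automorphism. Armon and Halverson \cite{AH} use products over inversions to
change normalization. What we add is Lemma~\ref{shift} and its consequence that
all the constants of \cite{HW} come from a single change of normalization
(Proposition~\ref{hquot} and Lemma~\ref{term}).

Section~2 fixes the notation. In Section~3 we factor the $\gamma$-coefficients
and prove Theorems~\ref{thmsym} and~\ref{thmsq}. In Section~4 we use the factors
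to rescale the $f_{\s\t}$, and prove Theorems~\ref{thmmain} and~\ref{thmcen}.
Section~5 contains the proof of Theorem~\ref{thmtw}.

\section{Preliminaries}

This section contains the description of $\HH_{r,p,n}$ by fixed points and the
combinatorics of the shift. The first lemma is well known (see \cite{RR}); we
include a proof valid over our field $K$.

\begin{lem}\label{fixed}
We have $\HH_{r,p,n}=\{h\in\HH_{r,n}\mid\sigma(h)=h\}$.
\end{lem}

\begin{proof}
Put $\tau(h)=T_0^{-1}hT_0$ and $U=\tau(T_1)$. The defining relations show that
$\tau$ fixes $T_0^p$, $T_2,\dots,T_{n-1}$ and $UT_1$. Hence
$\tau(U)=UT_1U^{-1}$, where $U^{-1}=q^{-1}(U-q+1)$, and so
$\tau(\HH_{r,p,n})\subseteq\HH_{r,p,n}$. Thus
$\sum_{j=0}^{p-1}T_0^j\HH_{r,p,n}$ is stable under right multiplication by every
$T_i$. It contains $1$, so it equals $\HH_{r,n}$. Finally, $\sigma$ acts on the
$j$-th summand as the scalar $\eps^j$.
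\end{proof}

We write $\P_{r,n}$ for the set of $r$-tuples
$\blam=(\lambda^{(1)},\dots,\lambda^{(r)})$ of partitions of total size $n$. The
diagram $[\blam]$ is the set of nodes $(i,j,l)$ with
$1\leq j\leq\lambda^{(l)}_i$. Such a node lies in row $i$ and column $j$ of
component $l$. Its residue is
\[
\res(i,j,l):=\eps^tq^{j-i}Q_s,\qquad\text{where } l=(t-1)d+s,\quad
1\leq s\leq d .
\]
A standard $\blam$-tableau is a bijection $\t\colon[\blam]\to\{1,\dots,n\}$ that
increases along the rows and columns of each component. These tableaux form the
set $\Std(\blam)$. We put $\res_\t(i):=\res(\t^{-1}(i))$, and write $\t s_i$ for
the result of exchanging the entries $i$ and $i+1$ of $\t$. It is standard
unless these entries lie in the same row or column of a component.

We order the nodes totally: first by component, then by row, then by column. The
tableau $\tlam$ numbers the nodes of $[\blam]$ in increasing order.

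Group the components of $\blam$ into $p$ consecutive \emph{blocks}
$\blam^{[1]},\dots,\blam^{[p]}$ of $d$ components each, with superscripts read
modulo $p$, and do the same for tableaux. For $0\leq k\leq p$, let
$D_k\subseteq[\blam]$ be the set of nodes in the first $k$ blocks. The group
$\Z/p\Z$ acts on multipartitions and on standard tableaux by the shifts
\[
\blam\sft{k}:=(\blam^{[k+1]},\dots,\blam^{[k+p]}),\qquad
\t\sft{k}:=(\t^{[k+1]},\dots,\t^{[k+p]}).
\]
So $\sft{k}$ moves $D_k$ from the beginning of the diagram to the end, and
\begin{equation}\label{resshift}
\res_{\t\sft{k}}(i)=\eps^{-k}\res_\t(i),\qquad (\t s_i)\sft{k}=\t\sft{k}s_i .
\end{equation}
Let $o_\blam$ be the least positive integer with $\blam\sft{o_\blam}=\blam$. It
divides $p$, and we put $p_\blam:=p/o_\blam$. We fix any set $\P_{r,n}^\sigma$
of orbit representatives in $\P_{r,n}$, and put
$\Std_0(\blam):=\{\t\in\Std(\blam)\mid\t^{-1}(1)\in D_{o_\blam}\}$.

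\begin{lem}\label{orbits}\leavevmode
\begin{enumerate}
\item Each element of $\Std(\blam)$ has a unique expression $\s\sft{io_\blam}$
with $\s\in\Std_0(\blam)$ and $i\in\Z/p_\blam\Z$.
\item Each standard tableau has a unique expression $\t\sft{j}$ with
$\blam\in\P_{r,n}^\sigma$, $\t\in\Std_0(\blam)$ and $j\in\Z/p\Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Exactly one of the $p_\blam$ shifts by multiples of $o_\blam$ brings the entry
$1$ into the first $o_\blam$ blocks. This proves (1). In (2), the shape of the
tableau determines $\blam$, and determines $j$ modulo $o_\blam$. Now apply (1).
\end{proof}

\section{A factorization of the $\gamma$-coefficients of $\HH_{r,n}$}

From now on $\HH_{r,n}$ is semisimple. In this section we recall Mathas's basis,
factor its $\gamma$-coefficients, and prove Theorems~\ref{thmsym}
and~\ref{thmsq}.

For distinct $u,v\in K$, put
\[
b(u,v):=\frac{u-qv}{u-v},\qquad
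B(u,v):=b(u,v)\,b(v,u)=\frac{(u-qv)(qu-v)}{(u-v)^2}.
\]
Multiplying $u$ and $v$ by the same nonzero scalar does not change $b(u,v)$. For
nodes $x,y$ we abbreviate $b(\res x,\res y)$ to $b(x,y)$, and similarly for $B$.

\begin{prop}[{Mathas \cite[2.7, 2.9, 2.11]{Ma04}}]\label{mathas}
The seminormal basis $\{f_{\s\t}\mid\s,\t\in\Std(\blam),\ \blam\in\P_{r,n}\}$ of
$\HH_{r,n}$ and the scalars $\gamma_\t\in K^\times$ satisfy
\[
f_{\s\t}f_{\u\v}=\delta_{\t,\u}\gamma_\t f_{\s\v},\qquad
f_{\u\s}T_0=\res_\s(1)f_{\u\s}.
\]
Let $\u,\s\in\Std(\blam)$ and $1\leq i<n$. Put $x=\s^{-1}(i)$, $y=\s^{-1}(i+1)$
and $\t=\s s_i$. Then $\res x\neq\res y$, and the following hold.
\begin{enumerate}
\item If $\t$ is not standard, then $f_{\u\s}(T_i+1)=b(x,y)f_{\u\s}$.
\item If $\t$ is standard and $x<y$, then $\gamma_\t=B(x,y)\gamma_\s$ and
\[
f_{\u\s}(T_i+1)=b(x,y)f_{\u\s}+f_{\u\t},\qquad
f_{\u\t}(T_i+1)=b(y,x)f_{\u\t}+B(x,y)f_{\u\s}.
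\]
\end{enumerate}
\end{prop}

These formulas are usually written for $T_i$, whose diagonal coefficient is
$b(u,v)-1=(q-1)v/(v-u)$ with $u=\res x$ and $v=\res y$. In (1) this equals $q$
for a row and $-1$ for a column. In (2) the condition $x<y$ says that $\s$
dominates $\t$.

\begin{dfn}
For $\t\in\Std(\blam)$, let $\Inv(\t)$ be the set of pairs $(x,y)$ of nodes of
$[\blam]$ with $x<y$ and $\t(x)>\t(y)$. Put
\[
c_\t:=\prod_{(x,y)\in\Inv(\t)}b(x,y),\qquad
\bc_\t:=\prod_{(x,y)\in\Inv(\t)}b(y,x).
\]
\end{dfn}

\begin{lem}\label{factor}
For $\t\in\Std(\blam)$, all factors of $c_\t$ and $\bc_\t$ are defined and
nonzero, and $\gamma_\t=\gamma_{\tlam}c_\t\bc_\t$. In the situation of
Proposition~\ref{mathas}(2) we have $c_\t=b(x,y)c_\s$.
\end{lem}

\begin{proof}
In Proposition~\ref{mathas}(2) we have $\Inv(\t)=\Inv(\s)\sqcup\{(x,y)\}$ and
$b(x,y)b(y,x)=\gamma_\t/\gamma_\s\neq0$. Every $\t\neq\tlam$ arises in this way:
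choose $i$ with $\t^{-1}(i+1)<\t^{-1}(i)$ and take $\s=\t s_i$. Since
$\Inv(\tlam)$ is empty, the lemma follows by induction on $|\Inv(\t)|$.
\end{proof}

\begin{dfn}[{\cite[Section 3]{HW}}]\label{defr}
Let $\t\in\Std(\blam)$ and $0\leq k\leq p$. Let $\m_k(\t)\in\Std(\blam)$ be the
tableau that has $1,\dots,|D_k|$ in $D_k$, and whose entries are in the same
relative order as those of $\t$ both on $D_k$ and on $[\blam]\setminus D_k$. Put
\[
r_{\t,k}:=\gamma_\t/\gamma_{\m_k(\t)}.
\]
As $\m_0(\t)=\m_p(\t)=\t$, we may read $k$ modulo $p$.
\end{dfn}

In the language of \cite{HW}, $\t$ is obtained from $\m_k(\t)$ by a minimal
length right coset representative of
$\mathfrak{S}_{|D_k|}\times\mathfrak{S}_{n-|D_k|}$ in $\mathfrak{S}_n$. The next
lemma is the key step of the paper.

\begin{lem}\label{shift}
For $\t\in\Std(\blam)$ and $k\in\Z$,
\begin{equation}\label{key}
r_{\t,k}\,c_{\t\sft{k}}=c_{\tlam\sft{k}}\,c_\t,\qquad
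r_{\t,k}\,\bc_{\t\sft{k}}=\bc_{\tlam\sft{k}}\,\bc_\t .
\end{equation}
Moreover, if $0\leq k\leq p$ and $X=D_k\times([\blam]\setminus D_k)$, then
\begin{equation}\label{cross}
c_{\tlam\sft{k}}=\prod_{(x,y)\in X}b(y,x),\qquad
\bc_{\tlam\sft{k}}=\prod_{(x,y)\in X}b(x,y).
\end{equation}
\end{lem}

\begin{proof}
We may assume that $0\leq k\leq p$. Put $I=\Inv(\t)\cap X$ and
$J=\Inv(\t)\setminus X$. Then $\Inv(\m_k(\t))=J$, so Lemma~\ref{factor} gives
$r_{\t,k}=\prod_{(x,y)\in I}b(x,y)b(y,x)$.

Identify $[\blam]$ with $[\blam\sft{k}]$ by moving $D_k$ to the end. This turns
$\t$ into $\t\sft{k}$, and it preserves $b$ by \eqref{resshift}. It reverses the
order of two nodes exactly when they form a pair in $X$. Hence
$\Inv(\t\sft{k})=J\sqcup\{(y,x)\mid(x,y)\in X\setminus I\}$, and
\[
r_{\t,k}\,c_{\t\sft{k}}
=\prod_{(x,y)\in I}b(x,y)b(y,x)\prod_{(x,y)\in J}b(x,y)
\prod_{(x,y)\in X\setminus I}b(y,x)
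=c_\t\prod_{(x,y)\in X}b(y,x).
\]
For $\t=\tlam$ this is the first formula of \eqref{cross}, and the first formula
of \eqref{key} follows. Exchanging the two arguments of $b$ throughout gives the
formulas for $\bc$.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem \ref{thmsym}]
Write $o=o_\blam$. Both $\t$ and $\t\sft{lo}$ have shape $\blam$, so \eqref{key}
gives
\[
r_{\t,lo}\,r_{\t\sft{lo},ko}
=c_{\tlam\sft{lo}}\,c_{\tlam\sft{ko}}\,c_\t/c_{\t\sft{(k+l)o}}.
\]
The right side is symmetric in $k$ and $l$.
\end{proof}

\begin{dfn}[{\cite[Section 3]{HW}}]\label{defh}
Let $\blam\in\P_{r,n}$, and write $o=o_\blam$ and $\zeta=\eps^{o}$. Let
$u_1,\dots,u_a$ be the residues of the nodes of $D_o$, with multiplicity. Put
\[
h_\blam:=\eta\prod_{1\leq m<p_\blam/2}\ \prod_{i,j=1}^aB(u_i,\zeta^mu_j),\qquad
\eta:=\begin{cases}
1&\text{if $p_\blam$ is odd},\\
\bigl(\frac{q+1}{2}\bigr)^a\prod_{i<j}B(u_i,-u_j)&\text{if $p_\blam$ is even}.
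\end{cases}
\]
For $\t\in\Std(\blam)$ and $l\geq0$, put
\begin{equation}\label{ht}
h_\t^{\sft{l}}:=\frac{1}{r_{\t,lo}}\prod_{m=0}^{l-1}
\frac{h_\blam}{r_{\tlam\sft{mo},o}}.
\end{equation}
\end{dfn}

\begin{rem}
The product over $m$ in \eqref{ht} is called $h_{\blam,0,l}$ in \cite{HW}. There
\eqref{ht} is used for $\t\in\Std_0(\blam)$, and the definition is extended by
$h_{\t\sft{mo}}^{\sft{l}}:=h_\t^{\sft{l}}r_{\t,mo}/r_{\t\sft{lo},mo}$. By
Theorem~\ref{thmsym} this equals $h_\t^{\sft{l}}r_{\t,lo}/r_{\t\sft{mo},lo}$,
which is \eqref{ht} for $\t\sft{mo}$. So the two definitions agree for all
tableaux.
\end{rem}

\begin{prop}\label{hquot}
With this notation, $h_\blam=c_{\tlam\sft{o}}=\bc_{\tlam\sft{o}}$ and
\[
h_\t^{\sft{l}}=c_{\t\sft{lo}}/c_\t=\bc_{\t\sft{lo}}/\bc_\t .
\]
In particular, $h_\t^{\sft{l}}$ is nonzero and depends only on $l$ modulo
$p_\blam$.
\end{prop}

\begin{proof}
The nodes outside $D_o$ have residues $\zeta^mu_j$ with $1\leq m<p_\blam$ and
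$1\leq j\leq a$. For these $m$, put $g_m=\prod_{i,j}b(u_i,\zeta^mu_j)$. Since
$b(\zeta^mu_j,u_i)=b(u_j,\zeta^{-m}u_i)$, we have
$\prod_{i,j}b(\zeta^mu_j,u_i)=g_{p_\blam-m}$. So \eqref{cross} gives
\[
c_{\tlam\sft{o}}=g_1g_2\cdots g_{p_\blam-1}=\bc_{\tlam\sft{o}}.
\]
This product is $h_\blam$. Indeed,
$g_mg_{p_\blam-m}=\prod_{i,j}B(u_i,\zeta^mu_j)$, and for even $p_\blam$ the
middle factor $g_{p_\blam/2}=\prod_{i,j}b(u_i,-u_j)$ equals $\eta$ because
$b(u,-u)=(q+1)/2$.

By \eqref{key}, the factor indexed by $m$ in \eqref{ht} is now
$c_{\tlam\sft{(m+1)o}}/c_{\tlam\sft{mo}}$. The product telescopes, and
\eqref{key} gives
$h_\t^{\sft{l}}=c_{\tlam\sft{lo}}/r_{\t,lo}=c_{\t\sft{lo}}/c_\t$. The same
argument applies to $\bc$.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem \ref{thmsq}]
Multiply the two expressions for each constant in Proposition~\ref{hquot}, and
apply Lemma~\ref{factor}.
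\end{proof}

\section{Matrix units and the seminormal basis of $\HH_{r,p,n}$}

In this section we rescale Mathas's basis so that $\sigma$ permutes it, and
deduce Theorems~\ref{thmmain} and~\ref{thmcen}.

\begin{dfn}\label{defe}
For $\s,\t\in\Std(\blam)$, define $e_{\s\t}\in\HH_{r,n}$ by
$f_{\s\t}=\gamma_{\tlam}\,\bc_\s\,c_\t\,e_{\s\t}$.
\end{dfn}

\begin{prop}\label{units}
The $e_{\s\t}$ form a basis of $\HH_{r,n}$, and
\[
e_{\s\t}e_{\u\v}=\delta_{\t,\u}e_{\s\v},\qquad
\sigma(e_{\s\t})=e_{\s\sft{1}\,\t\sft{1}}.
\]
\end{prop}

\begin{proof}
The first two claims follow from Proposition~\ref{mathas} and
Lemma~\ref{factor}. They imply that $1=\sum_\s e_{\s\s}$, where $\s$ runs over
all standard tableaux. Since $c_\t=b(x,y)c_\s$ in Proposition~\ref{mathas}(2),
the two formulas there become
\[
e_{\u\s}(T_i+1)=b(x,y)(e_{\u\s}+e_{\u\t}),\qquad
e_{\u\t}(T_i+1)=b(y,x)(e_{\u\t}+e_{\u\s}).
\]
They have the same form, so the order of the nodes no longer matters. Reading
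$e_{\s,\s s_i}$ as $0$ when $\s s_i$ is not standard, we obtain
\[
T_0=\sum_\s\res_\s(1)e_{\s\s},\qquad
T_i+1=\sum_\s b\bigl(\res_\s(i),\res_\s(i+1)\bigr)(e_{\s\s}+e_{\s,\s s_i})
\quad(1\leq i<n).
\]
The linear map $e_{\s\t}\mapsto e_{\s\sft{1}\,\t\sft{1}}$ is an algebra
automorphism. By \eqref{resshift} it multiplies the first sum by $\eps$ and
fixes the second. Hence it is $\sigma$.
\end{proof}

In this basis the coefficients of Hu and Wang become independent of $i$ and $j$.

\begin{lem}\label{term}
For $\blam\in\P_{r,n}$, $\s,\t\in\Std(\blam)$, $i\in\Z/p_\blam\Z$ and
$j\in\Z/p\Z$,
\[
A_{i,j}^{\s\t}f_{\s\sft{io_\blam+j}\,\t\sft{j}}
=\gamma_{\tlam}\,\bc_\s\,c_\t\,e_{\s\sft{io_\blam+j}\,\t\sft{j}}.
\]
\end{lem}

\begin{proof}
Put $\u=\s\sft{io_\blam}\in\Std(\blam)$ and $\bmu=\blam\sft{j}$. By
Definition~\ref{defe} and \eqref{key}, and then by Lemma~\ref{factor} for
$\tlam\sft{j}\in\Std(\bmu)$,
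\[
r_{\u,j}\,r_{\t,j}\,f_{\u\sft{j}\,\t\sft{j}}
=\gamma_{\t^\bmu}\,\bc_{\tlam\sft{j}}\,c_{\tlam\sft{j}}\,\bc_\u\,c_\t\,
e_{\u\sft{j}\,\t\sft{j}}
=\gamma_{\tlam\sft{j}}\,\bc_\u\,c_\t\,e_{\u\sft{j}\,\t\sft{j}}.
\]
Multiply by $\gamma_{\tlam}/(\gamma_{\tlam\sft{j}}h_\s^{\sft{i}})$, and use
$\bc_\u=h_\s^{\sft{i}}\bc_\s$ from Proposition~\ref{hquot}.
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem \ref{thmmain}]
For $\s,\t\in\Std(\blam)$ and $i\in\Z/p_\blam\Z$, put
\[
E_{\s\t}^i:=\sum_{j\in\Z/p\Z}e_{\s\sft{io_\blam+j}\,\t\sft{j}}.
\]
This element is fixed by $\sigma$, so it lies in $\HH_{r,p,n}$ by
Lemma~\ref{fixed}. Lemma~\ref{term} gives
\begin{equation}\label{fourier}
f_{\s\t}^{[k]}=\gamma_{\tlam}\,\bc_\s\,c_\t
\sum_{i\in\Z/p_\blam\Z}\eps^{o_\blam ki}E_{\s\t}^i\in\HH_{r,p,n}.
\end{equation}

Now restrict to $\blam\in\P_{r,n}^\sigma$ and $\s,\t\in\Std_0(\blam)$. By
Lemma~\ref{orbits}, every pair of standard tableaux of the same shape is
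uniquely of the form $(\s\sft{io_\blam+j},\t\sft{j})$: apply (2) to its second
member, and then (1) to the shift by $-j$ of its first member. So the
$E_{\s\t}^i$ are the sums over the distinct $\sigma$-orbits on a basis of
$\HH_{r,n}$. They therefore form a basis of the fixed point algebra
$\HH_{r,p,n}$.

Let also $\bmu\in\P_{r,n}^\sigma$ and $\u,\v\in\Std_0(\bmu)$. By
Lemma~\ref{orbits}(2), $\t\sft{j}=\u\sft{mo_\bmu+j'}$ holds exactly when $\t=\u$
and $j=mo_\bmu+j'$ in $\Z/p\Z$. Hence
\[
E_{\s\t}^iE_{\u\v}^m=\delta_{\t,\u}E_{\s\v}^{i+m}.
\]
Sending $E_{\s\t}^i$ to the matrix whose only nonzero entry is $z^i$, in
position $(\s,\t)$, is thus an algebra isomorphism
\begin{equation}\label{iso}
\HH_{r,p,n}\cong\bigoplus_{\blam\in\P_{r,n}^\sigma}
\Mat_{\Std_0(\blam)}\bigl(K[z]/(z^{p_\blam}-1)\bigr).
\end{equation}
The polynomial $z^{p_\blam}-1$ has $p_\blam$ distinct roots in $K$. The element
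$\pi_k=p_\blam^{-1}\sum_i\eps^{o_\blam ki}z^i$ takes the value $1$ at the root
$\eps^{-o_\blam k}$ and $0$ at the others. So $\pi_0,\dots,\pi_{p_\blam-1}$ are
orthogonal idempotents that form a basis of $K[z]/(z^{p_\blam}-1)$.

By \eqref{fourier}, the image of $f_{\s\t}^{[k]}$ under \eqref{iso} has the
single nonzero entry $p_\blam\gamma_{\tlam}\bc_\s c_\t\pi_k$, in position
$(\s,\t)$. These matrices form a basis of the right side of \eqref{iso}.
Multiplying them gives
\[
f_{\s\t}^{[k]}f_{\u\v}^{[l]}
=\delta_{\t,\u}\,\delta_{k,l}\,p_\blam\gamma_{\tlam}c_\t\bc_\t\,f_{\s\v}^{[k]}
=\delta_{\t,\u}\,\delta_{k,l}\,p_\blam\gamma_\t f_{\s\v}^{[k]}.\qedhere
\]
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem \ref{thmcen}]
The right side of \eqref{iso} is the direct sum of the ideals
$\Mat_{\Std_0(\blam)}(K\pi_k)$, each a full matrix algebra over $K$. The image
of $f_{\t\t}^{[k]}/(p_\blam\gamma_\t)$ has the single nonzero entry $\pi_k$, in
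position $(\t,\t)$. So the $F_\blam^{[k]}$ map to the identity elements of these
ideals.
\end{proof}

\section{Bases for the $\sigma$-twisted centers of $\HH_{r,n}$}

In this section we read off the twisted centers from the same matrix units.
Since the $T_i$ generate $\HH_{r,n}$, an element $z$ lies in
$Z(\HH_{r,n})^{(k)}$ if and only if $zh=\sigma^k(h)z$ for all $h\in\HH_{r,n}$.
By Proposition~\ref{units} this means that
\begin{equation}\label{twist}
ze_{\s\t}=e_{\s\sft{k}\,\t\sft{k}}\,z\qquad
\text{for all $\blam\in\P_{r,n}$ and $\s,\t\in\Std(\blam)$}.
\end{equation}

\begin{proof}[\normalfont\bfseries Proof of Theorem \ref{thmtw}]
If $z$ satisfies \eqref{twist}, then
$z=\sum_\t ze_{\t\t}=\sum_\t e_{\t\sft{k}\,\t\sft{k}}\,z\,e_{\t\t}$. Hence
$z=\sum_\t a_\t e_{\t\sft{k}\,\t}$ with $a_\t\in K$, where $\t$ now runs over
the standard tableaux whose shape is fixed by $\sft{k}$. For an element of this
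form, \eqref{twist} says exactly that $a_\s=a_\t$ whenever $\s$ and $\t$ have
the same shape. So the sums $\sum_{\t\in\Std(\blam)}e_{\t\sft{k}\,\t}$ with
$\blam\sft{k}=\blam$ form a basis of $Z(\HH_{r,n})^{(k)}$. For such $\blam$,
Lemma~\ref{factor} and \eqref{key} give
\[
\gamma_{\m_k(\t)}^{-1}f_{\t\sft{k}\,\t}
=\frac{r_{\t,k}}{\gamma_\t}\,\gamma_{\tlam}\,\bc_{\t\sft{k}}\,c_\t\,
e_{\t\sft{k}\,\t}
=\bc_{\tlam\sft{k}}\,e_{\t\sft{k}\,\t}.
\]
Thus $F_{\blam,k}$ is the basis element indexed by $\blam$, multiplied by the
nonzero scalar $\bc_{\tlam\sft{k}}$. In particular,
$F_{\blam,0}=\sum_{\t\in\Std(\blam)}e_{\t\t}$ is the identity element of the
simple ideal of $\HH_{r,n}$ indexed by $\blam$.
\end{proof}

\end{document}
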